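\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\bH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\newcommand{\bepf}{\noindent\textit{Proof.-} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{re}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}
\title{Homogeneous structures\\ and higher differentiable stacks}
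\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An action of the multiplicative monoid of reals on a differentiable $n$-stack is shown to come from the homotheties of a vector bundle stack if and only if it is non-singular, a condition which can be read off from the tangent complexes at the fixed points. The linear structure, with all its higher homotopies, is then unique, and equivariant maps are linear. Over a given base, it exists even if the action is associative only up to a single homotopy. Arbitrary actions, and commuting families of them, are proven to admit equivariant atlases by graded bundles. In particular, every action on an ordinary differentiable stack is presented by a weighted Lie groupoid, and every non-singular one by a VB-groupoid. Finally, a shifted symplectic stack whose form is homogeneous of degree one is identified with a shifted cotangent stack. No properness or separation assumption is made.

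\bigskip\noindent
\textit{MSC 2020: 58H05, 58A50 (Primary); 14A20, 18N60, 53D17 (Secondary).}
\end{abstract}

\section{Introduction}

Many objects of Poisson geometry are vector bundles over Lie groupoids, or over higher Lie groupoids, which matter only up to Morita equivalence. Tangent and cotangent groupoids and representations up to homotopy are the standard examples. Their Morita theory was set up by M.~del Hoyo and C.~Ortiz \cite{HO}, and their simplicial versions are studied in \cite{HT,Ro}. The invariant object behind such a presentation is a \emph{vector bundle stack}, locally given by a finite complex of vector bundles. Its addition is associative, commutative and distributive only up to a coherent system of homotopies, which makes it hard to construct directly.

For manifolds, the addition is redundant. J.~Grabowski and M.~Rotkiewicz \cite{GR1} proved that a vector bundle is the same as a manifold with a non-singular action of the multiplicative monoid. They deduced that multiple vector bundles are commuting families of such actions, and that the symplectic ones are cotangent bundles. Singular actions give graded bundles \cite{GR2}. Applied to objects and arrows separately, these results describe VB-groupoids \cite{BCH} and weighted Lie groupoids \cite{BGG}.

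That method requires a strict action on a chosen presentation, and a strict action does not pass to a Morita equivalent groupoid. An action on a stack need not lift to any given atlas. It is not even clear that its fixed points form a differentiable stack. Our aim is to prove the theorems of \cite{GR1} for stacks themselves, of any level $n$.

The closest results we know belong to algebraic geometry. The cone stacks of K.~Behrend and B.~Fantechi \cite{BF} carry an action of the multiplicative monoid, and an equivariant atlas is part of their definition. L.~Monier \cite{Mo} showed that passing from a complex to its total space, with the action of the multiplicative group, is fully faithful. This is the counterpart of our statement that equivariant maps are linear; here we also determine which stacks are total spaces. Bia\l ynicki-Birula decompositions of Deligne--Mumford stacks are obtained in \cite{AHR}. From \cite{GR1,GR2} we borrow the idea of comparing a space with its tangent and jet bundles by differentiating the action at zero. The new points are a theorem on retracts, a contraction principle for maps of stacks, and the use of jets to remove isotropy one degree at a time. The paper is organized as follows.

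Section 2 collects standard facts on higher stacks, with proofs in the form we need. In Section 3 we show that a retract of a differentiable $n$-stack is a differentiable $n$-stack, so that every action has a differentiable base. We then prove that an equivariant map over the base is an equivalence as soon as it is one on the tangent complexes at the fixed points.

Section 4 contains the main result (Theorems \ref{main} and \ref{equiv}). An action comes from a vector bundle stack exactly when its weights in the directions normal to the base are all equal to one, and forgetting the addition is an equivalence of $\infty$-categories. The existence part uses only one homotopy $h_sh_t\simeq h_{st}$ over the base. Thus all the coherence of a linear structure is produced from data which carry none.

In Section 5 we allow arbitrary weights and several commuting actions, and construct equivariant atlases by graded bundles (Theorem \ref{atlas}). For $n=1$ this turns an action on a stack into a strict action on a Lie groupoid. In Section 6 we prove that a shifted symplectic form of degree one forces the action to be non-singular and identifies the stack with a shifted cotangent stack (Theorem \ref{symp}).

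We treat smooth stacks only, not derived ones. For $n\ge2$ we construct equivariant atlases, but we do not discuss strict simplicial presentations. As in \cite{GR2}, the acting monoid is the whole of $\M=(\R,\cdot)$.

\section{Differentiable stacks and tangent complexes}

By a \emph{test space} we mean $S=U\times\Spec A$, where $U$ is open in some $\R^d$ and $A=\R\oplus\fm$ is a Weil algebra, i.e.\ a finite-dimensional commutative algebra with $\fm$ a nilpotent ideal. Its function algebra is $\cO(S)=C^\infty(U)\otimes A$. Its points, open subsets and covers are those of $U$ (cf.\ \cite{Du}). We put $D=\Spec\R[\epsilon]/(\epsilon^2)$.

Let $\bH$ be the $\infty$-topos of sheaves of spaces on this site \cite{Lu}. All fibers, limits and colimits are meant in the homotopical sense. A map $X\to Y$ is \emph{surjective} if every map from a test space to $Y$ lifts locally. In that case $Y$ is the colimit of the \v Cech nerve of the map. A \emph{point} of $X$ is a map $\pt\to X$. Manifolds are objects of $\bH$; we do not require them to be Hausdorff, second countable, or of constant dimension. The next definition follows the pattern of \cite{Si,TV}.

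\begin{definition}
A map $X\to Y$ is a \emph{$0$-submersion} if, for every test space $S$ over $Y$, the object $X\times_YS$ is covered by open subobjects which are isomorphic over $S$ to open subsets of $S\times\R^k$. For $n\ge1$, it is an \emph{$n$-submersion} if for every such $S$ there is a surjective $(n-1)$-submersion $W\to X\times_YS$ for which $W\to S$ is a $0$-submersion. An object $X$ is a \emph{(differentiable) $n$-stack} if $X\to\pt$ is an $n$-submersion.
\end{definition}

\noindent We drop $n$ when its value is irrelevant. Thus $0$-stacks are manifolds, and for $n\ge1$ an $n$-stack has an \emph{atlas}, a surjective $(n-1)$-submersion from a manifold. The $1$-stacks are Lie groupoids up to Morita equivalence \cite{BX}. For the relation with Lie $n$-groupoids, which we shall not use, cf.\ \cite{Pr}. The following properties are immediate by induction on $n$.

\begin{description}
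\item[(S1)] An $n$-submersion is $n$-truncated and is an $(n+1)$-submersion. Pull-backs and compositions of $n$-submersions are $n$-submersions.
\item[(S2)] A map is an $n$-submersion if its pull-back along a surjection is one.
\item[(S3)] If $g$ is a surjective $(n-1)$-submersion and $fg$ is an $n$-submersion, then $f$ is an $n$-submersion.
\end{description}

For a germ $G=(S,s)$ of a test space, let $X(G)$ be the colimit of the spaces $X(S')$ over the neighborhoods $S'$ of $s$. For a point $x$ of $X$, let $X_x(G)$ be the fiber over $x$ of the evaluation $X(G)\to X(\pt)$. This construction preserves fiber products. The \emph{tangent complex} at $x$ is $T_xX=X_x(D)$. For the moment it is only a pointed space.

\begin{lem}\label{lift}
If $f:X\to Y$ is a submersion, then $X_x(G)\to Y_{f(x)}(G)$ is onto on $\pi_0$.
\end{lem}
\bepf Represent an element of $Y_{f(x)}(G)$ by a map $S\to Y$. Then $x$ defines a point of $X\times_YS$ over $s$. Lift it to $W$, where $W=X\times_YS$ in the case of a $0$-submersion. The map $W\to S$ has a local section through any point of $W$. \epf

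Let us call a map $f$ \emph{submersive at $x$} if $\pi_0T_xX\to\pi_0T_{f(x)}Y$ is onto.

\begin{prop}\label{subm}
Let $f:X\to Y$ be a map of $n$-stacks. The set of points at which $f$ is submersive has open preimage under every map from a manifold to $X$. If $f$ is submersive at all points, then it is an $n$-submersion, and even an $(n-1)$-submersion when $X$ is a manifold and $n\ge1$.
\end{prop}
\bepf The case $n=0$ is classical, so let $n\ge1$. Suppose first that $X=U$ is a manifold. Choose an atlas $V\to Y$. Then $P=U\times_YV$ is an $(n-1)$-stack. Choose an atlas $W\to P$, with $W=P$ if $n=1$. By Lemma \ref{lift}, the map $W\to U$ is a surjective submersion of manifolds in the usual sense, so it is open.

Let $w\in W$ have images $u$, $v$, $y$ in $U$, $V$, $Y$. By the same lemma, the maps
$$T_wW\to\pi_0(T_uU\times_{T_yY}T_vV),\qquad T_vV\to\pi_0T_yY$$
are onto. Hence $W\to V$ is submersive at $w$ if and only if $f$ is submersive at $u$. The set of such $u$ is therefore open. If it is all of $U$, then $W\to V$ is a $0$-submersion. So $P\to V$ is an $(n-1)$-submersion, by (S3) if $n\ge2$, and $f$ is one by (S2).

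In general, take an atlas $a:U\to X$. By Lemma \ref{lift}, $fa$ is submersive at $u$ if and only if $f$ is submersive at $a(u)$. Maps from manifolds to $X$ lift locally to $U$, which gives the first claim. The second follows from (S3). \epf

We need the inverse function theorem for actual germs; a formal version is given in \cite{BMNS}.

\begin{prop}\label{ift}
Let $f:X\to Y$ be a map of $n$-stacks such that $T_xX\to T_{f(x)}Y$ is an equivalence. Then $X_x(G)\to Y_{f(x)}(G)$ is an equivalence for every germ $G$.
\end{prop}
\bepf For $n=0$ the map $f$ is a local diffeomorphism at $x$. For $n\ge1$, lift $x$ to a point $u$ of an atlas $U\to X$. By Proposition \ref{subm}, after shrinking $U$ both $U\to X$ and $U\to Y$ are $(n-1)$-submersions. The maps
$$U\times_X\dots\times_XU\longrightarrow U\times_Y\dots\times_YU$$
are then maps of $(n-1)$-stacks, and they are equivalences on tangent complexes at $(u,\dots,u)$. By induction they are equivalences on $G$-germs at this point. So $U_u(G)\to X_x(G)$ and $U_u(G)\to Y_{f(x)}(G)$ have equivalent \v Cech nerves. Both maps are onto on $\pi_0$, and the claim follows by taking colimits. \epf

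A \emph{pointed object over $B$} is a map $p:X\to B$ with a section $i$. Its fiber over a point $b$ is denoted by $X_b$, with marked point $0$. For a Weil algebra $A$ we put
$$J_A(X)=\Map_*(\Spec A,X),$$
the object of pointed maps, formed fiberwise over $B$. It is again a pointed object over $B$, and $J_A$ preserves fiber products.

\begin{lem}\label{jets}
If $f$ is a pointed $n$-submersion over $B$, then $J_A(f)$ is a surjective $n$-submersion.
\end{lem}
\bepf Let $Z\to S\times\Spec A$ be an $n$-submersion with a section $z$ over $S$. Let $R(Z)\to S$ classify the sections of $Z$ which extend $z$. Every pull-back of $J_A(f)$ to a test space has this form, so it suffices to show that $R(Z)\to S$ is a surjective $n$-submersion. This is local on $S$.

If $n=0$, we may assume that $z$ lies in an open subset of $S\times\Spec A\times\R^k$. Then $R(Z)=S\times(\R^k\otimes\fm)$. If $n\ge1$, lift $z$ to an object $W$ as in the definition. Then $R(W)\to S$ is a surjective $0$-submersion. The pull-backs of $R(W)\to R(Z)$ to test spaces are again of the above form, so by induction this map is a surjective $(n-1)$-submersion. \epf

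By a \emph{module} over $B$ we mean a sheaf of connective $\cO$-modules on the test spaces over $B$, that is, of complexes in homological degrees $\ge0$ up to quasi-isomorphism. Its underlying sheaf of spaces is a pointed object over $B$, denoted by the same letter. Maps of modules are called \emph{linear}.

\begin{definition}
A \emph{vector bundle $n$-stack} over $B$ is a module $E$ which, locally on each test space over $B$, is equivalent to a complex $\cO^{r_n}\to\dots\to\cO^{r_0}$.
\end{definition}

\noindent Locally, the surjection $\cO^{r_0}\to E$ is a torsor under the shorter complex $\cO^{r_n}\to\dots\to\cO^{r_1}$. So $E\to B$ is an $n$-submersion, by induction. Splitting off acyclic summands, one can make the differentials vanish at a given point. It follows that a linear map of vector bundle stacks which is an equivalence at a point is an equivalence near it.

\begin{prop}\label{normal}
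If $X\to B$ is an $n$-submersion with a section, then $N(X)=\Map_*(D,X)$ is a vector bundle $n$-stack over $B$, functorially in $X$.
\end{prop}
\bepf For a test space $S$ over $B$ and a finite free $\cO(S)$-module $M$, put $S[M]=\Spec(\cO(S)\oplus M)$ with $M^2=0$. Consider the space of pointed maps $S[M]\to X\times_BS$ over $S$, as a functor of $M$. If it preserves finite products, it defines a connective $\cO(S)$-module \cite[\S5.5.9]{Lu}, naturally in $S$ and $X$. The underlying space of this module is $N(X)(S)$.

We prove the preservation of products and the local form together, working locally on $B=S$. For $n=0$, the object $X$ looks like $S\times\R^k$ near the section, and $N(X)=\cO^k$. For $n\ge1$, lift the section to $W$ as in the definition. The terms of the \v Cech nerve $W^\bullet$ of $W\to X$ are pointed $(n-1)$-submersions over $S$. By Lemma \ref{jets}, $J_A(X)$ is the colimit of $J_A(W^\bullet)$. Simplicial colimits commute with finite products, so products are preserved by induction.

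With $F=W\times_XS$ we now have a fiber sequence of modules $N(F)\to N(W)\to N(X)$ whose second map is surjective. Hence $N(X)$ is the cone of a map from a vector bundle $(n-1)$-stack to a vector bundle. \epf

The homotheties of $N(X)$ are induced by the action of $\M$ on $D$. Applying the proposition to $X\times X\to X$ with the diagonal section, we see that $TX=\Map(D,X)$ is a vector bundle stack over any stack $X$. In particular, $T_xX$ is a finite complex of finite-dimensional vector spaces, and tangent maps are linear.

\section{Homogeneous structures and their bases}

An \emph{action} of $\M$ on $X\in\bH$ will always mean a homotopy coherent action, with structure map $h:\M\times X\to X$. Equivariant maps are meant in the same sense. Since $0\in\M$ is absorbing, the maps $\{0\}\to\M\to\{0\}$ are equivariant. Tensoring them with $X$ over $\M$, we get an object $B$ with trivial action and equivariant maps
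$$i:B\to X,\qquad p:X\to B,\qquad pi\simeq\id,\qquad ip\simeq h_0.$$
We call $B$ the \emph{base} of the action. It splits the idempotent $h_0$, and so it is also the object of fixed points. The first problem is that neither $i$ nor $h_0$ is transverse to anything, so that $B$ has no evident atlas.

\begin{theo}\label{retract}
A retract in $\bH$ of an $n$-stack is an $n$-stack.
\end{theo}
\bepf Let $i:B\to X$ and $p:X\to B$ satisfy $pi\simeq\id$, and put $e=ip$. If $n=0$, then $B$ is the equalizer of $e$ and $\id$. Take a chart centered at a fixed point, and let $P$ be the derivative of $e$ there. The map $\varphi=Pe+(1-P)(\id-e)$ has derivative $1$ at the origin and satisfies $\varphi e=P\varphi$. In the chart $\varphi$, the equalizer is an open subset of the image of $P$.

Let $n\ge1$ and let $a:U\to X$ be an atlas. Then $V=U\times_XB\to B$ is a surjective $(n-1)$-submersion. The object
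$$Z=V\times_{B,\,pa}U$$
is the pull-back of $a$ along $ea:U\to X$, so it is an $(n-1)$-stack. Since $pi\simeq\id$, the projection $V\to U$ followed by $pa$ is the projection $V\to B$. This gives a section of $Z\to V$. Hence $V$ is a retract of $Z$, and it is an $(n-1)$-stack by induction. By (S3), $B$ is an $n$-stack. \epf

\begin{cor}\label{base}
If $\M$ acts on an $n$-stack $X$, then the base $B$ is an $n$-stack and $p:X\to B$ is an $n$-submersion.
\end{cor}
\bepf Having a section, $p$ is submersive at the points $i(b)$. Let $x$ be any point. Proposition \ref{subm}, applied to the curve $t\mapsto h_t(x)$, shows that $p$ is submersive at $h_t(x)$ for some $t\ne0$. But $h_t$ is an automorphism of $X$ over $B$, so $p$ is submersive at $x$. \epf

Once the base is known, very little coherence is needed. Let $\wedge$ denote the smash product of pointed objects over $B$, where $\M$ and $D$ are pointed by $0$. A pointed map $\M\wedge X\to X$ is a smooth family of pointed maps $h_t$, together with a null-homotopy of $h_0$. Multiplication gives a map $\mu:\M\wedge\M\to\M$.

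\begin{definition}
Let $B$ be a stack and $X\to B$ a submersion with a section. A \emph{weak homogeneous structure} on $X$ is a pointed map $h:\M\wedge X\to X$ over $B$ for which there exist pointed homotopies
$$h_1\simeq\id,\qquad h\circ(\id\wedge h)\simeq h\circ(\mu\wedge\id).$$
A \emph{weak morphism} is a pointed map $f$ over $B$ such that $f\circ h\simeq h\circ(\id\wedge f)$. No relations between these homotopies are required.
\end{definition}

An action on a stack gives a weak homogeneous structure over its base. Indeed, $X$ is a module over the monoid $\M_+$, obtained by adding a disjoint marked point, in pointed objects over $B$. Tensor the cofiber sequence $\{0\}_+\to\M_+\to\M$ with $X$ over $\M_+$. The first term becomes $B$, which is the zero object. Hence $X\simeq\M\wedge_{\M_+}X$ is naturally a module over the pointed monoid $\M$. In the same way, equivariant maps over $B$ are weak morphisms.

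The following contraction principle is our main tool.

\begin{theo}\label{contr}
Let $f:X\to Y$ be a weak morphism over a stack $B$. If $T_0X_b\to T_0Y_b$ is an equivalence for every point $b$ of $B$, then $f$ is an equivalence.
\end{theo}
\bepf The section splits the tangent complex, $T_{i(b)}X\simeq T_bB\oplus T_0X_b$, and similarly for $Y$. So Proposition \ref{ift} applies at every point $i(b)$. It says that, for every germ $G$, the map
\begin{equation}\label{cart}
X(G)\longrightarrow Y(G)\times_{Y(\pt)}X(\pt)
\end{equation}
is an equivalence over the component of $i(b)$ in $X(\pt)$.

Both $X$ and $Y$ are truncated. It is therefore enough to show that $f$ is $\infty$-connective \cite[\S6.5]{Lu}. This means that, for $k\ge0$ and every test space $S$, every commutative square
$$\sigma:\qquad\begin{array}{ccc}\partial\Delta^k\times S&\longrightarrow&X\\ \downarrow&&\downarrow\\ \Delta^k\times S&\longrightarrow&Y\end{array}$$
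has a diagonal filler near any given $s\in S$. Here $\partial\Delta^k$ and $\Delta^k$ are constant sheaves.

A homotopy $fh\simeq h(\id\wedge f)$ is a morphism of arrows $\M\wedge f\to f$. Composing it with $\M\times\sigma$, we get a square $\tilde\sigma$ of the same kind over $\M\times S$. Its restriction to $\{0\}\times S$ factors through the arrow $\id_B$. In particular, at the point $(0,s)$ it has a filler with values in the component of some $i(b)$. By (\ref{cart}), applied to the germ of $\M\times S$ at $(0,s)$, this filler extends to a neighborhood $(-\delta,\delta)\times S'$.

Fix $t$ with $0<t<\delta$. The restriction of $\tilde\sigma$ to $\{t\}\times S'$ is the composition of $\sigma$ with an endomorphism of the arrow $f$ whose two components are $h_t$. They are equivalences, with inverses $h_{1/t}$, so this endomorphism is invertible. Hence $\sigma$ has a filler over $S'$. \epf

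\section{Vector bundle stacks}

To attach weights to a homogeneous structure we use an elementary fact.

\begin{lem}\label{weights}
Let $V$ be a finite-dimensional vector space and $\rho:\R\to\mathrm{End}(V)$ a smooth map with $\rho(1)=1$ and $\rho(s)\rho(t)=\rho(st)$. Then $\rho(t)=\sum_{k\ge0}t^kP_k$, where the $P_k$ are the projections of a direct sum decomposition of $V$.
\end{lem}
\bepf Let $P_k$ be the Taylor coefficients of $\rho$ at $0$. Expanding in $s$, we get $P_k\rho(t)=\rho(t)P_k=t^kP_k$, hence $P_kP_l=\delta_{kl}P_k$. On the common kernel of the $P_k$ the map $\rho$ is flat at $0$. There we also have $\det\rho(2^{-j})=(\det\rho(1/2))^j$ with $\det\rho(1/2)\ne0$. So this kernel is zero. \epf

Let $X$ have a weak homogeneous structure over $B$, and let $b$ be a point of $B$. Put $V_j=\pi_jT_0X_b$ and $V=\bigoplus_jV_j$. Over a point, the vector bundle stack $N_b=N(X_b)$ splits as $\bigoplus_jV_j\otimes\cO[j]$. Since $\cO$ is a fine sheaf, we have
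$$\pi_jN_b(S)=V_j\otimes\cO(S)$$
for every test space $S$. Applying $N$ to the family $h_t$, parametrized by $S=\R$, we get a smooth curve $\rho(t)$ of endomorphisms of $V$. It satisfies the assumptions of Lemma \ref{weights}, and $\rho(0)=0$. The integers $k\ge1$ with $P_k\ne0$ are the \emph{weights} of $X$ at $b$.

\begin{definition}
A weak homogeneous structure, or an action, is \emph{regular} if all its weights at all points of the base are equal to $1$.
\end{definition}

As in \cite{GR1}, we differentiate the action at $t=0$. The \emph{vertical lift}
$$\cV:X\longrightarrow N(X)=\Map_*(D,X)$$
is the adjoint of the composition $D\wedge X\to\M\wedge X\to X$. It is a weak morphism to $N(X)$ with its homotheties. Indeed, the two maps $\M\wedge X\to N(X)$ to be compared are adjoint to the restrictions of $h(\id\wedge h)$ and $h(\mu\wedge\id)$ to $D\wedge\M\wedge X$.

Let us compute the derivative of $\cV$. For any Weil algebra $A=\R\oplus\fm$, exchanging the two source factors gives an equivalence of complexes
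\begin{equation}\label{swap}
T_0J_A(X_b)\simeq\fib\big(N_b(\Spec A)\to N_b(\pt)\big),\qquad\text{so}\quad\pi_jT_0J_A(X_b)=V_j\otimes\fm.
\end{equation}
Take $\Spec A=D$. The tangent map of $\cV$ sends $v:D\to X_b$ to $(d,d')\mapsto h_d(v(d'))$. Under (\ref{swap}) this is the $D$-point $d\mapsto N(h_d)(v)$ of $N_b$. On homotopy groups the tangent map is therefore
\begin{equation}\label{dV}
v\longmapsto\rho(\epsilon)v=P_1v\otimes\epsilon.
\end{equation}

\begin{lem}\label{lambda}
For a vector bundle stack $E$, the vertical lift underlies a natural linear equivalence $E\to N(E)$.
\end{lem}
\bepf Let $S$ be a test space over the base and $M$ a finite free $\cO(S)$-module. The $\cO(S[M])$-module structure of $E(S[M])$ gives a map
$$E(S)\otimes_{\cO(S)}M\longrightarrow\fib\big(E(S[M])\to E(S)\big),$$
natural in $M$, $S$ and $E$. By the definition of the module $N(E)$, this is a linear map $E\to N(E)$. For $M=\cO(S)$ it sends $e$ to $\epsilon e$, so it is the vertical lift. If $E$ is a finite complex of free modules over $S$, then $E(S[M])=E(S)\otimes_{\cO(S)}(\cO(S)\oplus M)$, and the map is an equivalence. \epf

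\begin{theo}\label{main}
For a weak homogeneous structure $h$ on $X$ over a stack $B$, the following conditions are equivalent.
\begin{description}
\item[(a)] $h$ is regular.
\item[(b)] $h$ is non-singular: the map $B\to X\times_{N(X)}B$ to the zero locus of the vertical lift is an equivalence.
\item[(c)] The vertical lift $\cV:X\to N(X)$ is an equivalence.
\item[(d)] The pointed object $X$ has the structure of a vector bundle stack over $B$ whose homotheties are homotopic to $h$.
\end{description}
\end{theo}
\bepf Assume (a). By (\ref{dV}), $\cV$ is an equivalence on the tangent complexes of the fibers at $0$. It is a weak morphism, and $N(X)\to B$ is a submersion by Proposition \ref{normal}. So Theorem \ref{contr} gives (c). Clearly (c) implies (b).

Assume (b). Passing to fibers over $b$ and to tangent complexes, we see that the fiber over $0$ of the tangent map of $\cV$ is contractible. By (\ref{dV}), the projection $P_1$ is then injective on every $V_j$. Hence $P_1=1$, which is (a).

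If (c) holds, we transport the module structure of $N(X)$ to $X$ and obtain (d). Finally, (d) implies (c) by Lemma \ref{lambda}. \epf

For actions, no base has to be given, by Corollary \ref{base}, and the linear structure is unique in the strongest sense.

\begin{theo}\label{equiv}
Let $B$ be a stack. Forgetting the addition is an equivalence from the $\infty$-category of vector bundle stacks over $B$, with linear maps, to the $\infty$-category of stacks with a regular action and base $B$, with equivariant maps over $B$.

In particular, a regular action on an $n$-stack is the action by homotheties of a vector bundle $n$-stack, unique up to a contractible space of choices.
\end{theo}
\bepf Let $\Phi$ be the forgetful functor. An equivariant map over $B$ preserves the sections canonically, because $B$ is the object of fixed points. So, by Corollary \ref{base} and Proposition \ref{normal}, $N$ is a functor in the opposite direction. Lemma \ref{lambda} gives $\id\simeq N\Phi$.

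For an action, $X$ is a module over the pointed monoid $\M$, and the vertical lift is the composition
\begin{equation}\label{coind}
X\longrightarrow\Map_*(\M,X)\longrightarrow\Map_*(D,X).
\end{equation}
The first map is the unit of the coinduction adjunction. The second is the restriction along the equivariant inclusion $D\subset\M$. Both are natural and equivariant, when $\M$ acts on the mapping objects through their sources. So $\cV$ is a natural transformation $\id\to\Phi N$. It is an equivalence by Theorem \ref{main}. \epf

An equivariant map $X\to Y$ between stacks with different bases induces a map $g$ of the bases and an equivariant map $X\to g^*Y$. Thus all equivariant maps between vector bundle stacks are linear.

\begin{re}\label{ff}
On the essential image of $\Phi$, the map (\ref{coind}) is an equivalence by Lemma \ref{lambda} alone. So $\Phi$ is fully faithful over any base $B\in\bH$, for instance over a test space.
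\end{re}

\begin{ex}
Let $\M$ act on the classifying stack of the additive group $\R$ through the homomorphisms $x\mapsto t^2x$. This stack has only one point up to isomorphism, so the vertical lift vanishes at no point outside the base. Yet the weight is $2$. Condition (b) must therefore be read in $\bH$, where it takes the isotropy into account.

Next, let $H$ be the Heisenberg group with its dilations. The induced action on its classifying stack has base $\pt$ and weights $1$ and $2$. Since $H$ is not abelian, this stack is not equivalent to any vector bundle stack over the point, even non-equivariantly. So the splitting of smooth graded bundles into vector bundles has no analogue for stacks.
\end{ex}

\begin{re}
In \cite{GR1} an action can be replaced by its Euler vector field. For stacks this loses information. Let $G$ be a Lie group, and give the point and the classifying stack of $G$ the trivial actions. Every one-parameter subgroup of $G$ defines a map between them which is equivariant for the group of positive reals. Only the trivial one is equivariant for $\M$.
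\end{re}

\section{Graded atlases and multiple vector bundles}

Consider now $r$ commuting actions on a stack $X$, that is, an action of $\M^r$. Its base $B$ is that of the diagonal action. The origin is absorbing in $\M^r$, so the constructions of Section 3 are equivariant for all of $\M^r$. Applying Lemma \ref{weights} to each factor, we get $\rho(t)=\sum_wt^wP_w$ at each point of $B$, with weights $w\in\N^r\setminus\{0\}$.

By a \emph{graded chart} we mean a product $U\times W$, where $U$ is a manifold with trivial action and $W=\bigoplus_{w\ne0}W_w$ is a vector space with $t$ acting on $W_w$ by $t^w$. Let $\Lambda\subset\N^r$ be a non-empty finite set which contains, with any $w$, all $w'\le w$. Then
$$A_\Lambda=\R[\tau_1,\dots,\tau_r]/(\tau^w:w\notin\Lambda)=\R\oplus\fm$$
is a Weil algebra, and $\Spec A_\Lambda$ is an invariant subobject of $\M^r$. Write $J=J_{A_\Lambda}$ and let $\M^r$ act on $J(X)$ through the source. As in (\ref{coind}), we have an equivariant \emph{higher vertical lift}
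$$\cV_\Lambda:X\longrightarrow\Map_*(\M^r,X)\longrightarrow J(X).$$
By (\ref{swap}), it acts on the homotopy groups of the tangent complexes of the fibers by
\begin{equation}\label{dVL}
V_j\to V_j\otimes\fm,\qquad v\longmapsto\sum_{w\in\Lambda\setminus\{0\}}P_wv\otimes\tau^w.
\end{equation}
This map is injective if $\Lambda$ contains all weights at $b$. The advantage of $J(X)$ over $X$ is that $J$ turns \emph{any} pointed map, equivariant or not, into an equivariant one.

\begin{theo}\label{atlas}
Let $\M^r$ act on an $n$-stack $X$. Then there is an equivariant surjective submersion onto $X$ from a disjoint union of graded charts. If all weights of $X$ lie in a set $\Lambda$ as above, the charts can be chosen with weights in $\Lambda$. If $n=0$, they can be chosen to be open subsets of $X$.
\end{theo}
\bepf Fix a point $b$ of the base, and a set $\Lambda$ containing the weights at $b$. We construct an equivariant submersion from a graded chart whose image contains $i(b)$. Pulling $X$ back to an atlas of $B$, we may assume that the base is a manifold $U$, which we shall shrink around $b$. For a pointed submersion $Y\to U$ write $V_j(Y)=\pi_jT_0Y_b$.

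Lift the section of $X\to U$ locally to an atlas of $X$. The normal form of submersions gives a pointed submersion
$$c:C=U\times\R^k\longrightarrow X$$
over $U$. By Lemma \ref{jets}, $J(c):J(C)\to J(X)$ is an equivariant submersion, and $J(X)$ is submersive over $U$. Its source $J(C)=U\times(\R^k\otimes\fm)$ is a graded chart with weights in $\Lambda$.

Suppose that $V_j(X)=0$ for $j>l$, where $l\ge1$. Put
$$X'=X\times_{J(X)}J(C).$$
This is a stack with an action of $\M^r$ and base $U$, and $X'\to X$ is an equivariant submersion. There are equivariant exact sequences
$$V_{j+1}(X)\otimes\fm\longrightarrow V_j(X')\longrightarrow V_j(X)\oplus V_j(J(C))\longrightarrow V_j(X)\otimes\fm.$$
They show that the weights of $X'$ at $b$ lie in $\Lambda$. For $j\ge l$ the first term and $V_j(J(C))$ vanish, and the last map is the injection (\ref{dVL}). Hence $V_j(X')=0$ for $j>l-1$. After at most $n$ such replacements, we may assume that $V_j(X)=0$ for all $j>0$.

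In this situation put $W=V_0(X)$, with its weight decomposition. Restricting $c$ to a suitable subspace of $\R^k$, we get a pointed map $c:U\times W\to X$ which induces the identity of $W$ at $b$. Then $N(c)$ is an equivalence at $b$, hence at all points after shrinking $U$. By (\ref{swap}) and Theorem \ref{contr}, applied to the diagonal action, $J(c)$ is an equivalence. Consider the equivariant composition
$$X\xrightarrow{\ \cV_\Lambda\ }J(X)\simeq U\times(W\otimes\fm)\longrightarrow U\times W,$$
where the last map sends $v\otimes\tau^w$ to $P_wv$. By (\ref{dVL}), it induces the identity of $W$ at $b$. After shrinking $U$ once more, Theorem \ref{contr} shows that it is an equivalence. This gives the required chart. For $n=0$ the base is already a manifold and no replacement is made, so the chart is the open subset $p^{-1}(U)$.

Now take the union of these charts over all $b$, and let $x$ be any point of $X$. By Lemma \ref{lift}, the curve $t\mapsto h_t(x)$ of the diagonal action lifts to one of the charts for small $t$. By equivariance, $x$ lies in the image of that chart. A submersion which is onto on points is surjective, again by Lemma \ref{lift}. \epf

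For $n=0$ we recover the existence of homogeneous coordinates proved in \cite{GR1,GR2}. Theorem \ref{equiv} justifies carrying over the definition of multiple vector bundles from \cite{GR1}.

\begin{definition}
An \emph{$r$-fold vector bundle stack} is a stack with an action of $\M^r$ whose restriction to each factor is regular.
\end{definition}

\noindent Its weights lie in $\Lambda=\{0,1\}^r$. By Theorem \ref{atlas}, it has an equivariant atlas by ordinary $r$-fold vector bundles. For $n=1$ the result can be stated in classical terms.

\begin{cor}
Every action of $\M^r$ on a differentiable $1$-stack is presented by a strict action on a Lie groupoid $G_1\rightrightarrows G_0$ by groupoid morphisms. For an $r$-fold vector bundle stack, $G_0$ and $G_1$ can be chosen to be $r$-fold vector bundles.

In particular, every regular action of $\M$ is presented by a VB-groupoid. Two VB-groupoids are connected by a span of linear Morita maps if and only if their stacks are equivariantly equivalent.
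\end{cor}
\bepf Let $G_0\to X$ be given by Theorem \ref{atlas}. By Proposition \ref{subm} it is a $0$-submersion, so $G_1=G_0\times_XG_0$ is a manifold. The \v Cech nerve is equivariant, and coherent actions on manifolds are strict. If the weights of $X$ and $G_0$ lie in $\{0,1\}^r$, so do those of $G_1$, by the exact sequence of a fiber product. By the case $n=0$ of Theorem \ref{atlas}, both manifolds are then $r$-fold vector bundles. The structure maps are linear by Theorem \ref{equiv}.

Suppose that two VB-groupoids, with object manifolds $G_0$ and $G_0'$, present the same equivariant stack $X$. For the same reason, $G_0\times_XG_0'$ is a vector bundle with linear surjective submersions to $G_0$ and $G_0'$. Its \v Cech groupoid over $X$ gives the span. The converse is clear. \epf

\section{Symplectic vector bundle stacks}

Let $\Omega^p$ and $\Omega^2_\cl$ be the sheaves of $p$-forms and of closed $2$-forms on manifolds. Restricting a stack $X$ to the test spaces without nilpotents, we get cohomology groups $H^m(X,\Omega^p)$ and $H^m(X,\Omega^2_\cl)$. Their elements are the \emph{$m$-shifted} forms and closed forms on $X$ (cf.\ \cite{PTVV}). For a Lie groupoid they are computed by the corresponding parts of the Bott--Shulman complex.

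Theorem \ref{equiv} allows us to treat shifted forms as homogeneous functions of tangent vectors. Let $K$ be the vector bundle stack $\cO[m]$ over the point, and put
$$F_1(X)=\Map^{\M}(TX,K),\qquad F_2(X)=\Map^{\M^2}(TX\times_XTX,K).$$
These are spaces of equivariant maps, where $(s,t)\in\M^2$ acts on $K$ by $st$. On stacks, both $TX$ and $TX\times_XTX$ have the form $\Map(\Spec A,X)$, and this functor preserves fiber products and surjections. So $F_1$ and $F_2$ satisfy descent along atlases and open covers. By induction on $n$, such functors on $n$-stacks, and natural transformations between them, are determined by their restrictions to open sets $U\subset\R^d$.

By Theorem \ref{equiv}, $F_1(U)$ is the Eilenberg--MacLane space $K(\Omega^1(U),m)$. A $2$-form on $U$ is a function on $TU\times_UTU$ which is homogeneous in each argument. We thus obtain natural maps
\begin{equation}\label{forms}
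H^m(X,\Omega^1)\cong\pi_0F_1(X),\qquad H^m(X,\Omega^2)\to\pi_0F_2(X),
\end{equation}
under which pull-backs and contractions are given by the same formulas as on manifolds.

Suppose that all tangent complexes of a stack $B$ are concentrated in degrees $\le m$. Then $TB$ is locally a complex of free modules in degrees $0,\dots,m$, and so is
$$T^*[m]B=\Hom(TB,\cO[m]).$$
By Remark \ref{ff}, this vector bundle stack classifies the equivariant maps from the fibers of $TB$ to $K$. The \emph{Liouville form} $\theta\in H^m(T^*[m]B,\Omega^1)$ is given by the composition
$$T(T^*[m]B)\longrightarrow T^*[m]B\times_BTB\longrightarrow K$$
of the projection and the evaluation. The form $d\theta$ is the canonical shifted $2$-form, studied in the algebraic setting in \cite{PTVV,Ca}.

\begin{definition}
A form $\omega\in H^m(X,\Omega^2_\cl)$ is \emph{symplectic} if the tangent complexes of $X$ are concentrated in degrees $\le m$ and the equivariant, hence linear, map $TX\to T^*[m]X$ defined by $\omega$ is an equivalence. Given an action of $\M$ on $X$, the form $\omega$ is \emph{linear} if the families $t\mapsto h_t^*\omega$ and $t\mapsto t\omega$ have the same class in $H^m(X,C^\infty(\R,\Omega^2_\cl))$.
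\end{definition}

\noindent The class of the first family is obtained as follows. By the Poincar\'e lemma, the cohomology $H^m(\R\times X,\Omega^2_\cl)$, which contains $h^*\omega$, is the cohomology of $X$ with coefficients in the sheaf $U\mapsto\Omega^2_\cl(\R\times U)$. A section $\alpha$ of this sheaf gives the family $\alpha_t$ of its restrictions to $\{t\}\times U$.

Note that regularity of the action is not assumed in the next theorem.

\begin{theo}\label{symp}
Let $\M$ act on a stack $X$ with base $B$, and let $\omega$ be a linear $m$-shifted symplectic form on $X$. Then the action is regular, and there is a canonical equivariant equivalence
$$\varphi:X\longrightarrow T^*[m]B$$
over $B$ such that $\varphi^*d\theta=\omega$.
\end{theo}
\bepf At a point $i(b)$, the form $\omega$ gives perfect pairings between the homotopy groups of $T_{i(b)}X\simeq T_bB\oplus T_0X_b$ in degrees $j$ and $m-j$. The map $h_t$ acts on these groups by $1\oplus\rho(t)$, and it multiplies the pairings by $t$. Hence the part of weight $k$ pairs non-trivially only with the part of weight $1-k$. There are no negative weights. So all weights of $T_0X_b$ are equal to $1$, and $T_0X_b$ is perfectly paired with $T_bB$.

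The action is thus regular, and $\cV:X\to N(X)$ is an equivariant equivalence. The tangent complexes of $B$ are summands of those of $X$, so $T^*[m]B$ is defined. Restricting $\omega$ along $N(X)\times_BTB\to TX\times_XTX$, we obtain an equivariant, hence linear, map
$$\beta:N(X)\longrightarrow T^*[m]B.$$
We have just seen that it is an equivalence at every point, so it is an equivalence. Put $\varphi=\beta\circ\cV$.

To compare the forms, consider
$$\lambda=(\iota_{\partial_t}h^*\omega)|_{t=0}\in H^m(X,\Omega^1).$$
For a closed $2$-form $\alpha$ on $\R\times U$, Cartan's formula gives
$$d\big((\iota_{\partial_t}\alpha)|_{t=0}\big)=\frac{d}{dt}\Big|_{t=0}\alpha_t.$$
This is an equality of maps of sheaves, so it holds in cohomology. Since $\omega$ is linear, we get $d\lambda=\omega$.

On the other hand, let $w$ be a tangent vector at $x$. The tangent map of $h$ at $(0,x)$ sends $\partial_t$ to $\cV(x)$, and it sends $w$ to $Th_0(w)=Ti(Tp(w))$. So, under (\ref{forms}), $\lambda$ is the equivariant map
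$$TX\xrightarrow{\ (\cV,\,Tp)\ }N(X)\times_BTB\xrightarrow{\ \omega\ }K.$$
By the definitions of $\beta$ and $\theta$, the same map represents $\varphi^*\theta$. Hence $\lambda=\varphi^*\theta$ and $\omega=\varphi^*d\theta$. \epf

Applying the theorem to each factor of $\M^r$, we get the stack version of the higher Legendre transformations of \cite{GR1}.

\begin{cor}
Let $\M^r$ act on a stack $X$, and let $\omega$ be an $m$-shifted symplectic form which is linear with respect to each factor. Then $X$ is an $r$-fold vector bundle stack. If $B_1,\dots,B_r$ are the bases of the $r$ actions, there are canonical equivalences
$$X\simeq T^*[m]B_1\simeq\dots\simeq T^*[m]B_r$$
which identify $\omega$ with the canonical forms.
\end{cor}

\end{document}
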